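# Strong Secrecy and Byzantine Detection with an Untrusted Relay: A Short Proof via Sparse Binning

Claude

*Autonomous unpublished manuscript*

## Abstract

We revisit the Gaussian two-hop network whose only relay both eavesdrops and tampers with what it forwards. He and Yener proved that, at power $P$, every rate below $\frac12[\frac12\log_2(\frac12+P)-1]$ is achievable with exponentially small error probability, information leakage and probability of an undetected attack. Their proof combines nested lattice codes, privacy amplification and algebraic manipulation detection codes in a four-stage protocol. We give a short, self-contained proof that uses none of these. The source and the destination transmit at half power, so that the relay can forward the real sum of their codewords. The source's codebook is binned at random, and most codewords are left out of every bin. One Chernoff bound then yields both secrecy and detection. The proof gives the slightly larger rate $\frac12[\frac12\log_2(1+P)-1]$, and its guarantees hold for every message distribution.

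## I. INTRODUCTION

The study of secrecy against a computationally unbounded adversary began with Shannon [1], and Wyner [2] showed that a noisy channel can take the place of a shared key. When the eavesdropper is the only relay between the source and the destination, the destination can supply the noise itself: it jams the relay and later cancels its own signal [3].

Such a relay may also try to substitute a false message, which is called a Byzantine attack. He and Yener [4, Theorem 6] proved that in the Gaussian two-hop network the message can be hidden from the relay and protected against substitution, with exponentially decaying bounds and no shared key.

Parts of this problem have since been treated by other means. For an honest relay, reference [5] obtains strong secrecy without hashing, at a rate below that of [4]. Reference [6] reaches a higher rate under weak secrecy, and [7] obtains strong secrecy from linear codes on a fixed constellation. Reference [8] simplifies the existence proof for good nested lattices. None of these addresses a dishonest relay, and we know of no other proof of the full theorem of [4].

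The contribution of this work is an elementary proof of that theorem. It differs from the original in two ways:

1) The relay forwards the real sum of the two codewords, with no reduction modulo a coarse lattice. Both hops then use one codebook and one decoder, which we obtain from random arithmetic progressions.
2) A single random binning provides both secrecy and detection. The bins share the candidates for each sum almost equally, so the sum hides the message. They cover only a small fraction of the codebook, so a shifted codeword rarely lands in another bin.

The underlying ideas have precedents. Wilson *et al.* [9] decode the real sum of points taken from two lattice translates inside a ball. Secrecy by random coloring goes back to Csiszár [10]. Sparse random codes are used against tampering by Cheraghchi and Guruswami [11] and by Jafargholi and Wichs [12]. The closest work on relays is by Graves and Wong [13], discussed in Section III. What we add is a way of combining these ideas so that the whole theorem follows from standard tail bounds and basic properties of mutual information.

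Section II states the problem, and Section III recalls earlier detection methods. Sections IV and V construct the codebooks and the bins. Section VI proves the main result, and Section VII concludes.

## II. SYSTEM MODEL AND PROBLEM FORMULATION

We use the model of [4]. Node 1 has a message $W\in\{1,\dots,M\}$ for node 2. Both nodes transmit during the first $n$ channel uses, and the half-duplex relay transmits during the next $n$. The relay and node 2 receive, respectively,

$$Y_r=X_1+X_2+Z_r,\qquad Y_2=X_r+Z_R, \tag{1}$$

where $Z_r,Z_R$ are independent standard Gaussian vectors in $\mathbb R^n$. We make no use of what node 1 hears. Write

$$D(x)=\{y\in\mathbb R^n:\|y\|^2\le nx\}.$$

Every vector sent by an honest node will lie in $D(P)$, which implies the average power constraint of [4].

The code is public, and the nodes share no randomness. A Byzantine relay transmits

$$X_r=f(M_r,Y_r,W), \tag{2}$$

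where $M_r$ is its local randomness and $f$ is any measurable function. Thus the attacker is given the message. We place no limit on its power.

Node 2 produces an estimate $\hat W$ and either accepts or rejects it. The rate is $R=\lim_{n\to\infty}\frac1{2n}\log_2M$. We call a quantity *exponentially small* if it is at most $2^{-cn}$ for all $n\ge n_0$, where $c>0$ and $n_0$ do not depend on the message or on $f$. The requirements are:

1) *Reliability.* With an honest relay, $\Pr(\hat W\ne W)$ and $\Pr(\hat W\text{ is rejected}\mid\hat W=W)$ are exponentially small.
2) *Detection.* For every message $w$ and every $f$, the following is exponentially small:
$$\Pr(A\ wins)=\Pr(\hat W\text{ is accepted}\mid W=w,\ \hat W\ne W). \tag{3}$$
3) *Secrecy.* $I(W;Y_r)$ is exponentially small.

Theorem 6 of [4] asserts these properties, with $W$ uniform in 1) and 3), at rates arbitrarily close to

$$\frac12\left[\frac12\log_2\left(\frac12+P\right)-1\right]^+. \tag{4}$$

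## III. EARLIER APPROACHES TO BYZANTINE DETECTION

An algebraic manipulation detection (AMD) code [14] appends a random seed and a polynomial tag to the message. It detects an additive offset that is independent of the seed. Reference [4] therefore sends the seed, a one-time pad, the padded tag and the message in four separate stages, and proves that the offset is nearly independent of the seed. Variants of AMD codes that tolerate leakage are studied in [15].

Graves and Wong [13] showed that detection does not need a secret seed. It suffices that the relay be uncertain about the pair of transmitted codewords. Their proof uses random codes and doubly exponential tail bounds. It treats a discrete memoryless first hop and a noiseless second hop, and gives a vanishing probability of deception. They remark that secrecy can be added.

We follow the same principle. In our scheme, whatever the relay sends, its effect is to shift the codeword of node 1 by one of exponentially many vectors. As in [11], [12], a union bound can then handle all attacks at once.

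## IV. SUM FORWARDING SCHEME

We need codebooks $\mathcal A$, $\mathcal B$ and $\mathcal C$ for node 1, node 2 and the relay. Most sums $a+b$ should be decodable points of $\mathcal C$, and there should be many more pairs $(a,b)$ than points of $\mathcal C$. Throughout, $Z$ is a standard Gaussian vector in $\mathbb R^n$, independent of everything else.

We begin with two standard tail bounds.

*Lemma 1:* Fix $1<\kappa<3/2$. Let $U,V$ be independent random vectors in $\mathbb R^n$, where $U$ has a rotation invariant density. Then each of the inequalities

$$\|Z\|^2\le\kappa n,\qquad \|U+V\|^2\le\kappa\left(\|U\|^2+\|V\|^2\right)$$

fails with probability at most $2^{-cn}$, where $c>0$ depends only on $\kappa$.

*Proof:* See Appendix A. ∎

*Theorem 1:* Let $0<R_0<\frac12\log_2(1+P)-1$. There is a $\beta>0$ such that, for all large $n$, there exist nonempty finite sets $\mathcal A,\mathcal B,\mathcal C\subset D(P)$ and a decoder $\psi:\mathbb R^n\to\mathcal C$ with

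$$|\mathcal A|\ge2^{nR_0},\qquad |\mathcal A||\mathcal B|\ge2^{nR_0}|\mathcal C|,\qquad |\mathcal C|\le16(1+P)^{n/2}, \tag{5}$$

whose error probability $p_e(s)=\Pr(\psi(s+Z)\ne s)$ satisfies

$$\frac1{|\mathcal B|}\sum_{b\in\mathcal B}p_e(a+b)\le2^{-\beta n}\quad\text{for every }a\in\mathcal A. \tag{6}$$

*Proof:* Choose $\kappa\in(1,3/2)$ such that

$$\frac{1+P}{4\kappa^5}>2^{2R_0}. \tag{7}$$

Let $P_0=P/(2\kappa)$ and $\alpha=P/(1+P)$. By (7), $\kappa^3\alpha<P$.

*Construction.* Let $L=3\sqrt{nP}$, so that the cube $\mathcal Q=[-L/2,L/2)^n$ contains $D(P)$. Reduction mod $L$ is coordinatewise, with values in $\mathcal Q$. Let $J=\lceil L^n/\operatorname{vol}D(\kappa^3\alpha)\rceil$ and define

$$m(x)=\frac{J\operatorname{vol}D(x)}{L^n}=\theta\left(\frac{x}{\kappa^3\alpha}\right)^{n/2}, \tag{8}$$

where the factor $\theta\in[1,2]$ comes from rounding $J$. Draw $d_1,d_2,g$ independently and uniformly from $\mathcal Q$. For $1\le i,j\le J$ and $1\le k\le2J$, set

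$$a_i=(d_1+ig)\bmod L,\qquad b_j=(d_2+jg)\bmod L,\qquad c_k=(d_1+d_2+kg)\bmod L,$$

and let

$$\mathcal A=\{a_i\}\cap D(P_0),\qquad\mathcal B=\{b_j\}\cap D(P_0),\qquad\mathcal C=\{c_k\}\cap D(P).$$

Let $\psi(y)$ be the point of $\mathcal C$ nearest to $\alpha y$, with ties broken by index. If $\mathcal C$ is empty, set $p_e\equiv1$.

For fixed $i,j$, the vectors $a_i,b_j,g$ are independent and uniform on $\mathcal Q$. Also, $(x+\ell g)\bmod L$ is uniform on $\mathcal Q$ for every fixed vector $x$ and nonzero integer $\ell$. In particular, the $a_i$ are pairwise independent and almost surely distinct, and so are the $b_j$.

*Error probability.* Fix $i,j$ and condition on $a_i,b_j\in D(P_0)$. These two vectors are now uniform on the ball, and $a_i,b_j,g,Z$ remain independent. Put $s=a_i+b_j$ and $y=s+Z$. By Lemma 1, except with exponentially small probability,

$$\|s\|^2\le2\kappa nP_0=nP \tag{9}$$

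and

$$\|\alpha y-s\|^2=\|\alpha Z-(1-\alpha)s\|^2\le\kappa\left(\alpha^2\kappa n+(1-\alpha)^2nP\right)\le\kappa^2\alpha n. \tag{10}$$

The last step uses $\alpha^2+(1-\alpha)^2P=\alpha$. When (9) holds, $s$ lies in $D(P)\subset\mathcal Q$, so $s=c_{i+j}\in\mathcal C$. When (10) also holds, a decoding error requires some $c_k$ with $k\ne i+j$ to lie in $\alpha y+D(\kappa^2\alpha)$.

Given $(a_i,b_j,Z)$, each such $c_k=(s+(k-i-j)g)\bmod L$ is uniform on $\mathcal Q$. By the union bound, the probability that one of them lies in that ball is at most $2m(\kappa^2\alpha)\le4\kappa^{-n/2}$.

Hence the conditional mean of $p_e(a_i+b_j)$ is at most an exponentially small $\eta>0$ that does not depend on $i,j$. With $m_0=m(P_0)$, summing over $i,j$ gives

$$\mathbb E\sum_{a\in\mathcal A,\,b\in\mathcal B}p_e(a+b)\le\eta m_0^2. \tag{11}$$

*Selection.* From (8),

$$m_0\ge\frac{m_0^2}{m(P)}\ge\left(\frac{1+P}{4\kappa^5}\right)^{n/2},\qquad m(P)\le2(1+P)^{n/2}. \tag{12}$$

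By pairwise independence, $|\mathcal A|$ and $|\mathcal B|$ have mean $m_0$ and variance at most $m_0$. Also $\mathbb E|\mathcal C|\le2m(P)$. By the inequalities of Chebyshev and Markov, with probability at least $1-8/m_0-1/4-1/4>0$,

$$|\mathcal A|,|\mathcal B|\ge m_0/2,\qquad|\mathcal C|\le8m(P),\qquad\sum_{a,b}p_e(a+b)\le4\eta m_0^2.$$

Fix such a realization. The average of $p_e(a+b)$ is at most $16\eta<1$, so $\mathcal C$ is nonempty. Delete from $\mathcal A$ every $a$ for which the left side of (6) exceeds $32\eta$. This gives (6) and removes at most half of $\mathcal A$. Now $|\mathcal A|\ge m_0/4$ and $|\mathcal A||\mathcal B|/|\mathcal C|\ge m_0^2/(64\,m(P))$, so (5) follows from (7) and (12) for large $n$. ∎

*Remark 1:* The geometry is that of the spherical scheme in [9], and the scaling by $\alpha$ is the MMSE scaling of [16]. Averaging over $g$ is a one-generator form of the classical Minkowski–Hlawka argument; see [17]. □

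## V. USING SPARSE BINNING TO PROVIDE STRONG SECRECY

### A. Construction of the Bins

Fix a rate $R>0$ and a number $R_0$ with $2R<R_0<\frac12\log_2(1+P)-1$. Take the code of Theorem 1 and set

$$M=\lceil2^{2nR}\rceil,\qquad\delta=2^{-n\min\{\beta,\,(R_0-2R)/5\}},\qquad q=\delta/M,\qquad t=\delta^{-2}.$$

For large $n$ we have $\delta\le1/10$ and $M\le\delta^42^{nR_0}$. The latter says that $t\le\delta q2^{nR_0}$, so by (5),

$$t\le\delta q|\mathcal A|,\qquad t|\mathcal C|\le\delta q|\mathcal A||\mathcal B|. \tag{13}$$

Since $p_e(s)=1$ for $s\notin\mathcal C$, (6) also gives

$$|\{b\in\mathcal B:a+b\notin\mathcal C\}|\le\delta|\mathcal B|\quad\text{for every }a\in\mathcal A. \tag{14}$$

Let $F_s=\{a\in\mathcal A:s-a\in\mathcal B\}$ be the set of codewords of node 1 that are consistent with the sum $s$. Given disjoint bins $\mathcal A_1,\dots,\mathcal A_M\subset\mathcal A$, write $\mathcal A_{\ne w}=\bigcup_{w'\ne w}\mathcal A_{w'}$ and define

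$$N_w(s)=|F_s\cap\mathcal A_w|,\qquad N_w(s,s')=|\{a\in F_s\cap\mathcal A_w:a+s'-s\in\mathcal A_{\ne w}\}|.$$

Thus $N_w(s,s')$ counts the codewords for which replacing $s$ by $s'$ changes $w$ into another message.

*Lemma 2:* For large $n$, there are disjoint bins such that, for all $w$ and all $s,s'\in\mathcal C$,

$$(1-2\delta)q|\mathcal A|\le|\mathcal A_w|\le(1+2\delta)q|\mathcal A|, \tag{15}$$

$$N_w(s)\ge(1-\delta)q|F_s|-t, \tag{16}$$

$$N_w(s,s')\le2\delta N_w(s)+t. \tag{17}$$

*Proof:* A binomial variable $T$ with mean $\mu$ satisfies $\mathbb Ee^{u(T-\mu)}\le e^{\mu(e^u-1-u)}\le e^{\mu u^2}$ for $|u|\le1$. Markov's inequality with $u=\pm\delta$ gives the Chernoff bound

$$\Pr(|T-\mu|>\delta\mu+t)\le2e^{-\delta t}=2e^{-1/\delta}. \tag{18}$$

Assign the points of $\mathcal A$ independently. A point goes to bin $w$ with probability $q$ for each $w$, and to no bin with the remaining probability $1-\delta$. Then $|\mathcal A_w|$ and $N_w(s)$ are binomial with means $q|\mathcal A|$ and $q|F_s|$. By (18) and (13), each instance of (15) or (16) fails with probability at most $2e^{-1/\delta}$.

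For (17), condition on the set $\mathcal A_w$. The other points of $\mathcal A$ then belong to $\mathcal A_{\ne w}$ independently, each with probability $(\delta-q)/(1-q)\le\delta$. The $N_w(s)$ points $a+s'-s$ with $a\in F_s\cap\mathcal A_w$ are fixed and distinct, and only those in $\mathcal A\setminus\mathcal A_w$ can be counted. Hence $N_w(s,s')$ is conditionally binomial with mean at most $\delta N_w(s)$. By (18), each instance of (17) also fails with probability at most $2e^{-1/\delta}$.

There are at most $3M|\mathcal C|^2=2^{O(n)}$ instances in all, while $1/\delta$ grows exponentially in $n$. The union bound completes the proof. ∎

### B. Secrecy of the Encoder

Fix bins as in Lemma 2. They are nonempty by (15). To send $w$, node 1 draws $X_1$ uniformly from $\mathcal A_w$. Node 2 independently draws $X_2$ uniformly from $\mathcal B$. Let $S=X_1+X_2$.

*Lemma 3:* For every distribution of $W$, we have $I(W;Y_r)\le I(W;S)\le5\delta\log_2M$.

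*Proof:* The first inequality is data processing. By (15) and (16), for all $w$ and all $s\in\mathcal C$,

$$\Pr(S=s\mid W=w)=\frac{N_w(s)}{|\mathcal A_w||\mathcal B|}\ge\nu(s):=\frac{[(1-\delta)q|F_s|-t]^+}{(1+2\delta)q|\mathcal A||\mathcal B|}.$$

By (14), $\sum_{s\in\mathcal C}|F_s|\ge(1-\delta)|\mathcal A||\mathcal B|$. Together with (13), this gives

$$\lambda:=\sum_{s\in\mathcal C}\nu(s)\ge\frac{(1-\delta)^2-\delta}{1+2\delta}\ge1-5\delta.$$

The channel from $W$ to $S$ is therefore a mixture of two channels. The first has weight $\lambda$ and output distribution $\nu/\lambda$ for every input, so it carries no information. The second has weight $1-\lambda\le5\delta$ and carries at most $\log_2M$ bits. The claim follows because mutual information is convex in the channel. ∎

## VI. BYZANTINE DETECTION

The complete scheme is as follows:

1) Nodes 1 and 2 transmit $X_1$ and $X_2$ as in Section V-B.
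2) An honest relay transmits $X_r=\psi(Y_r)$.
3) Node 2 computes $\hat S=\psi(Y_2)$ and $\hat X_1=\hat S-X_2$. It also tosses a private coin that shows heads with probability $\sqrt\delta$.
4) If $\hat X_1$ lies in a bin and the coin shows tails, node 2 accepts the index of that bin as $\hat W$. Otherwise it rejects, and takes $\hat W$ to be a uniformly random message.

The coin is there only to handle the conditioning in (3); see Remark 2.

*Lemma 4:* For every message $w$ and every relay function $f$,

$$\Pr(\hat X_1\in\mathcal A_{\ne w}\mid W=w)\le5\delta.$$

*Proof:* Condition on $W=w$. The pair $(X_1,X_2)$ is uniform on $\mathcal A_w\times\mathcal B$ and independent of $(M_r,Z_r,Z_R)$. By (1) and (2),

$$\hat S=\psi\big(f(M_r,S+Z_r,w)+Z_R\big).$$

So the conditional distribution of $\hat S$ given $(X_1,X_2)$ depends only on $S$. Denote it by $K(s'|s)$, $s'\in\mathcal C$. We have $\hat X_1=X_1+\hat S-S$, and $\Pr(S\notin\mathcal C)\le\delta$ by (14). The probability in question is thus at most

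$$\delta+\sum_{s,s'\in\mathcal C}\frac{K(s'|s)N_w(s,s')}{|\mathcal A_w||\mathcal B|}\le\delta+\sum_{s\in\mathcal C}\frac{2\delta N_w(s)+t}{|\mathcal A_w||\mathcal B|}\le3\delta+\frac{\delta}{1-2\delta}\le5\delta.$$

The first inequality is (17). The second uses $\sum_sN_w(s)\le|\mathcal A_w||\mathcal B|$, (13) and (15). ∎

We can now prove the **main result**. Its range of rates includes every positive rate below (4), so it implies [4, Theorem 6].

*Theorem 2:* Let

$$0<R<\frac12\left[\frac12\log_2(1+P)-1\right].$$

For all large $n$, the scheme above conveys one of $\lceil2^{2nR}\rceil$ messages in $2n$ channel uses and meets the power constraints. It satisfies the reliability, detection and secrecy requirements of Section II for every distribution of $W$.

*Proof:* The power constraints hold because $\mathcal A,\mathcal B,\mathcal C\subset D(P)$. Secrecy follows from Lemma 3, since $\delta$ is exponentially small and $\log_2M=O(n)$.

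Suppose the relay is honest. By (6), each of the equalities $\psi(S+Z_r)=S$ and $\psi(S+Z_R)=S$ fails with probability at most $\delta$. If both hold, then $X_r=S$, $\hat S=S$ and $\hat X_1=X_1$. Hence node 2 accepts the correct message except with probability at most $\varepsilon_n=2\delta+\sqrt\delta$. It follows that

$$\Pr(\hat W\ne W)\le\varepsilon_n,\qquad\Pr(\hat W\text{ is rejected}\mid\hat W=W)\le\frac{\varepsilon_n}{1-\varepsilon_n}.$$

Now let the relay be arbitrary. By Lemma 4,

$$\Pr(\hat W\text{ is accepted},\ \hat W\ne w\mid W=w)\le5\delta. \tag{19}$$

Since $M\ge2$, the coin ensures that $\Pr(\hat W\ne w\mid W=w)\ge\sqrt\delta/2$. Dividing, we obtain $\Pr(A\ wins)\le10\sqrt\delta$. All of these bounds are exponentially small. ∎

*Remark 2:* Reference [4] defines $\Pr(A\ wins)$ as the conditional probability (3), while its proof bounds the joint probability in (19); see [4, (7) and (53)]. Theorem 2 covers both. For the joint probability alone, the coin can be omitted. □

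*Remark 3:* The two proofs compare as follows.

- Theorem 1 is proved from scratch. It replaces the good nested lattices and the compute-and-forward theorem that [4] imports from [9], [16].
- Lemmas 2 and 3 replace the representation theorem, the finite field isomorphism, the Rényi entropy estimates and both privacy amplification theorems of [4, Section V].
- Lemma 4 replaces the AMD code, the four-stage protocol, the near-independence argument of [4, Appendix C] and Pinsker's inequality. □

## VII. CONCLUSION

We proved the theorem of He and Yener, at a slightly higher rate, from two random constructions. Arithmetic progressions give codebooks whose sums are decodable but highly ambiguous. A sparse binning turns that ambiguity into both secrecy and detection.

The result is an existence theorem, as in [4]. Our bins form a table of exponential size, whereas the hashing and AMD layers of [4] have compact algebraic descriptions. We have also not optimized the rate: for an honest relay and weak secrecy, a higher one is known [6].

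## APPENDIX A
## PROOF OF LEMMA 1

For $u<1/2$ we have $\mathbb Ee^{u\|Z\|^2}=(1-2u)^{-n/2}$. Markov's inequality with $u=(1-1/\kappa)/2$ gives $\Pr(\|Z\|^2>\kappa n)\le(\kappa e^{1-\kappa})^{n/2}$, and $\kappa e^{1-\kappa}<1$.

The second claim is the usual spherical cap estimate; see [18]. Put $\epsilon=\kappa-1<1/2$ and condition on $V$. We may assume $V\ne0$, and we write $v=V/\|V\|$. If the inequality fails, then

$$2\langle U,V\rangle>\epsilon\left(\|U\|^2+\|V\|^2\right)\ge2\epsilon\|U\|\|V\|.$$

So the uniformly distributed direction $U/\|U\|$ lies in the cap $\{x:\|x\|=1,\ \langle x,v\rangle>\epsilon\}$. The probability of this is the fraction of the unit ball occupied by the cone joining the cap to the origin. Both the cap and the origin lie in the ball with center $\epsilon v$ and radius $\sqrt{1-\epsilon^2}$, and by convexity so does the cone. The probability is therefore at most $(1-\epsilon^2)^{n/2}$. ∎
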